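\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Leg}{\mathsf{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ty}{\tilde{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Partial-wave phase retrieval from four observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

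\begin{abstract}
We study the recovery of the $4L$ complex multipoles of pseudoscalar meson photoproduction, truncated at orbital angular momentum $L$, from angular distributions of polarization observables. The question of which observables determine the multipoles up to a global phase is known as the complete experiment problem of truncated partial-wave analysis. The classical algebraic analysis uses five observables, whereas numerical work at low orders has indicated that four can be enough.

We prove that four observables suffice for generic multipoles at every order $L$. Among the eight observables that can be measured without recoil polarimetry, we determine all complete sets of at most four members that contain the differential cross section. There are six for $L=1$ and eight for every $L\ge2$, and each has exactly four members. The proof rests on a general theorem by which a finite computation at one truncation order certifies uniqueness at all higher orders.
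\end{abstract}

\maketitle

\section{Introduction}

The quantities measured in a scattering experiment are Hermitian forms in the underlying amplitudes. Extracting the amplitudes is therefore a phase retrieval problem. At a fixed energy one usually keeps finitely many partial waves, so that the unknown is a vector $M\in\C^n$, and the best one can hope for is to find its class under the relation
\[
M\sim M'\quad\Longleftrightarrow\quad M'=e^{i\alpha}M\ \text{ for some }\alpha\in\R .
\]
For particles with spin, different polarization settings give different observables. Each of them requires its own experimental effort. It is thus important to know how few observables determine the class of $M$, and which ones.

\subsection{Aim of this paper \& related results}
We treat the photoproduction of a pseudoscalar meson on a nucleon, for instance $\gamma N\to\pi N$. This process has four complex amplitudes \cite{CGLN} and sixteen observables \cite{BDS}. If every scattering angle is treated separately, then eight suitably chosen observables determine generic amplitudes, as shown by Chiang and Tabakin \cite{CT}. The phase that remains unknown may depend on the angle, so this does not yet give the partial waves.

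In a truncated partial-wave analysis all angles are used together. Omelaenko \cite{Om} factorized the amplitudes into linear factors and studied the ambiguities caused by conjugating their roots. He arrived at sets of five observables that are complete apart from accidental ambiguities. This analysis was revisited by Wunderlich, Beck and Tiator \cite{WBT}. Later, Workman, Tiator, Wunderlich, D\"oring and Haberzettl \cite{WTWDH} found in computations at low truncation orders that certain sets of only four observables already lead to a unique solution; see also \cite{Wu}. Such sets do not provide the moduli of the individual amplitudes, from which Omelaenko's argument starts. To our knowledge, no set of four observables has been proved complete for arbitrary truncation order.

Counting parameters does not settle the matter. Several of the sets in question yield just $2n$ real numbers for the $2n-1$ real unknowns. Moreover, the Hermitian forms are prescribed by the physics, so results on generic measurements, such as those in \cite{HRWX}, do not apply.

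\subsection{Contribution}
We prove that four observables suffice at every truncation order. We also find all smallest complete sets among the experiments that measure the differential cross section and need no recoil polarimeter (Theorem~\ref{thm:main}). Two of these sets fail at the lowest order and are complete at all others. We do not classify the sets that involve beam--recoil or target--recoil observables. We do show that, for $L\ge3$, such observables cannot bring the number below four.

The positive results follow from Theorem~\ref{thm:prop}, which is independent of the particular reaction. It applies whenever the amplitudes are polynomials in one variable and the observables are quadratic in the amplitudes with polynomial coefficients.

\subsection{Main ideas}

\subsubsection*{Complexification}
We regard the unknown and its complex conjugate as independent variables. The data become a bilinear map. Open conditions on this map can then be tested at complex points with small integer coordinates.

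\subsubsection*{Stresses}
A linear functional on the data defines a matrix acting on the unknowns. If the functional annihilates all first-order variations of the data, then this matrix annihilates the true solution. For generic data it annihilates every other solution as well. A one-dimensional kernel therefore proves uniqueness. This is Connelly's stress criterion for the global rigidity of frameworks \cite{Co}; see \cite{GHT} for its converse and \cite{SC} for its use in matrix completion.

\subsubsection*{Raising the order}
The main difficulty is to find such a functional for every $L$. We multiply an example of low order by a scalar polynomial and perturb the product by a term of size $\varepsilon$. The functional then develops point masses of size $1/\varepsilon$ at the roots of the scalar factor. After rescaling, its matrix converges to a direct sum of the matrix of the original example and one invertible block per root. Hence the kernel stays one-dimensional.

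\subsection{Outline}
Section~\ref{sec:results} introduces the observables and states the results. Section~\ref{sec:prelim} provides convenient coordinates, a criterion for uniqueness and a criterion for non-uniqueness. Theorem~\ref{thm:prop} is proved in Section~\ref{sec:prop}, and its hypotheses are verified in Section~\ref{sec:base}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Setting and Results}\label{sec:results}

\subsection{Amplitudes and observables}
Let $\theta$ be the scattering angle. Throughout we write
\[
x=\cos\theta,\qquad s=\sin\theta,\qquad w=1-x^2 .
\]
Fix $L\ge1$. The unknown $M\in\C^{4L}$ consists of the multipoles $E_{\ell+}$ ($\ell\ge0$), $M_{\ell\pm}$ ($\ell\ge1$) and $E_{\ell-}$ ($\ell\ge2$) with $\ell\le L$. All other multipoles are zero. With $\Leg_\ell$ the Legendre polynomials and $\Leg_{-1}=0$, the amplitudes of \cite{CGLN} are
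\begin{equation}\label{eq:cgln}
\begin{aligned}
\cF_1&=\textstyle\sum_\ell\, [(\ell M_{\ell+}+E_{\ell+})\Leg'_{\ell+1}+((\ell+1)M_{\ell-}+E_{\ell-})\Leg'_{\ell-1}],\\
\cF_2&=\textstyle\sum_\ell\, ((\ell+1)M_{\ell+}+\ell M_{\ell-})\Leg'_\ell,\\
\cF_3&=\textstyle\sum_\ell\, [(E_{\ell+}-M_{\ell+})\Leg''_{\ell+1}+(E_{\ell-}+M_{\ell-})\Leg''_{\ell-1}],\\
\cF_4&=\textstyle\sum_\ell\, (M_{\ell+}-E_{\ell+}-M_{\ell-}-E_{\ell-})\Leg''_\ell .
\end{aligned}
\end{equation}
They are polynomials in $x$. The transversity amplitudes, often denoted $b_1,\dots,b_4$, are
\[
\tau_4=\frac{i}{\sqrt2}\big(\cF_1e^{i\theta/2}-\cF_2e^{-i\theta/2}\big),\qquad
\tau_2=-\tau_4+\frac{s}{\sqrt2}\big(\cF_3e^{i\theta/2}+\cF_4e^{-i\theta/2}\big),
\]
together with $\tau_1(\theta)=\tau_2(-\theta)$ and $\tau_3(\theta)=\tau_4(-\theta)$. We consider the observables
\begin{align*}
\sigma_0&=\tfrac12(|\tau_1|^2+|\tau_2|^2+|\tau_3|^2+|\tau_4|^2), & E&=-\Re(\tau_1\bar\tau_3+\tau_2\bar\tau_4),\\
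\Sigma&=\tfrac12(-|\tau_1|^2-|\tau_2|^2+|\tau_3|^2+|\tau_4|^2), & F&=\Im(\tau_1\bar\tau_3-\tau_2\bar\tau_4),\\
T&=\tfrac12(|\tau_1|^2-|\tau_2|^2-|\tau_3|^2+|\tau_4|^2), & G&=-\Im(\tau_1\bar\tau_3+\tau_2\bar\tau_4),\\
P&=\tfrac12(-|\tau_1|^2+|\tau_2|^2-|\tau_3|^2+|\tau_4|^2), & H&=-\Re(\tau_1\bar\tau_3-\tau_2\bar\tau_4).
\end{align*}
Up to a kinematic factor, $\sigma_0$ is the unpolarized differential cross section. The other seven functions are the usual asymmetries multiplied by $\sigma_0$. Their overall signs depend on conventions and play no role here. All eight can be measured with polarized beams and targets. This includes $P$, although $P$ also equals the recoil polarization.

\subsection{The smallest complete experiments}

\begin{definition}
A set $\cO\subseteq\{\Sigma,T,P,E,F,G,H\}$ \emph{determines} $M\in\C^{4L}$ if every $M'\in\C^{4L}$ with the same functions $O(\theta)$, $0<\theta<\pi$, for all $O\in\cO\cup\{\sigma_0\}$ satisfies $M'\sim M$. It is \emph{complete at order $L$} if it determines almost every $M\in\C^{4L}$.
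\end{definition}

Note that $\sigma_0$ is always measured, so a triple $\cO$ stands for four observables.

\begin{theorem}\label{thm:main}
Let $L\ge1$ and let $\cO\subseteq\{\Sigma,T,P,E,F,G,H\}$ have at most three elements. Then $\cO$ is complete at order $L$ if and only if it is one of
\begin{equation}\label{eq:six}
\begin{gathered}
\{\Sigma,F,P\},\quad\{T,G,P\},\quad\{T,F,P\},\\
\{\Sigma,F,H\},\quad\{T,G,H\},\quad\{T,F,H\},
\end{gathered}
\end{equation}
or $L\ge2$ and it is one of
\begin{equation}\label{eq:two}
\{\Sigma,T,F\},\quad\{T,F,G\}.
\end{equation}
More precisely, the following holds.
\begin{enumerate}
\item[(a)] Suppose that $\cO$ is as listed, and let $\theta_0,\dots,\theta_{2L}\in(0,\pi)$ be distinct. For every $M$ outside a proper real algebraic subset of $\C^{4L}$ there is a constant $C$, depending on $M$ and on the angles, such that for all $M'\in\C^{4L}$
\begin{equation}\label{eq:stab}
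\min_{\alpha\in\R}|M'-e^{i\alpha}M|\le C\max_{O\in\cO\cup\{\sigma_0\}}\ \max_{j}\,|O_{M'}(\theta_j)-O_M(\theta_j)| .
\end{equation}
\item[(b)] In all other cases, the set of vectors determined by $\cO$ has measure zero.
\end{enumerate}
\end{theorem}

\begin{remark}[The exceptional set]
For $L\ge2$ no choice of observables determines every $M$. Indeed, take amplitudes $\cF_j$ of order $L-1$, not all zero, and $z\in\C\setminus\R$. Then $(x-z)\cF_j$ and $(x-\bar z)\cF_j$ are inequivalent amplitudes of order $L$, and all their observables agree.
\end{remark}

\subsection{From one order to all orders}
The second result concerns the following general setting.

\begin{definition}[Polynomial scheme]
A \emph{polynomial scheme} consists of $N\times N$ matrices $\Gamma_1,\dots,\Gamma_K$ with entries in $\C[x]$ and integers $d_1,\dots,d_N,e_1,\dots,e_K$ with the following property. For $L\ge1$ put
\begin{align*}
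\cE_L&=\{\psi\in\C[x]^N:\ \deg\psi_j\le L+d_j\text{ for all }j\},\\
\cD_L&=\{f\in\C[x]^K:\ \deg f_i\le 2L+e_i\text{ for all }i\}.
\end{align*}
Then the bilinear map $\Gamma(\psi,\psi')=(\psi'^{\,T}\Gamma_i\psi)_{i=1}^K$ sends $\cE_L\times\cE_L$ into $\cD_L$. We assume $d_j\ge-2$ and $e_i\ge-3$; a degree bound of $-1$ means that the component is zero.
\end{definition}

From here on, primes never denote derivatives. The data belonging to $\psi$ are $\Gamma(\psi,\bar\psi)$, where the bar conjugates the coefficients. The differential of $\Gamma$ at $(\psi,\psi')$ is
\[
J_{\psi,\psi'}(\eta,\eta')=\Gamma(\eta,\psi')+\Gamma(\psi,\eta').
\]
We use this formula for arbitrary polynomial vectors. It vanishes at $(\eta,\eta')=(\psi,-\psi')$. Its rank on $\cE_L\times\cE_L$ is therefore at most $2n-1$, where $n=\dim\cE_L$.

\begin{definition}[Stress and certificate]
Let $\psi,\psi'\in\cE_L\setminus\{0\}$. A \emph{stress} at $(\psi,\psi')$ is a linear functional $\lambda$ on $\cD_L$ that vanishes on $J_{\psi,\psi'}(\cE_L\times\cE_L)$. The triple $(\psi,\psi',\lambda)$ is a \emph{certificate of order $L$} if
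\begin{enumerate}
\item[(C1)] $J_{\psi,\psi'}$ has rank $2n-1$ on $\cE_L\times\cE_L$, and
\item[(C2)] $\lambda$ is a stress and the bilinear form $\lambda\circ\Gamma$ on $\cE_L\times\cE_L$ has rank $n-1$.
\end{enumerate}
\end{definition}

For any stress the rank in (C2) is at most $n-1$, since $\lambda(\Gamma(\psi,\cdot))=0$. We shall see in Proposition~\ref{prop:stress} that one certificate implies generic uniqueness at its order. For $\xi\in\C$ and a polynomial vector $f$ we write
\[
\dd_\xi f=\frac{f-f(\xi)}{x-\xi}.
\]

\begin{theorem}\label{thm:prop}
Let $(\psi,\psi',\lambda)$ be a certificate of order $L_0$ for a polynomial scheme. Let $\xi\in\C$, $\zeta,\zeta'\in\C^N$ and $\nu,\mu\in\C^K$, and put $J=J_{\psi,\psi'}$ and $Z=J_{\zeta,\zeta'}$. Assume that
\begin{enumerate}
\item[(P1)] the map $v\mapsto\big((Jv)(\xi),(Zv)(\xi)\big)$ is injective on the constant vectors $v\in\C^{2N}$;
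\item[(P2)] $\lambda(\dd_\xi Jv)+\nu\cdot(Jv)(\xi)+\mu\cdot(Zv)(\xi)=0$ for all $v\in\C^{2N}$;
\item[(P3)] the matrix $\sum_i\mu_i\Gamma_i(\xi)$ is invertible.
\end{enumerate}
Then the scheme has a certificate of every order $L\ge L_0$.
\end{theorem}

The dot denotes the bilinear pairing on $\C^K$. Condition (P2) makes sense because $(x-\xi)Jv\in\cD_{L_0+1}$, and hence $\dd_\xi Jv\in\cD_{L_0}$.

\section{Terminology and Prerequisites}\label{sec:prelim}

\subsection{Polynomial coordinates}
The degrees of $\cF_1,\dots,\cF_4$ are at most $L$, $L-1$, $L-1$ and $L-2$, respectively. The space of all quadruples with these degree bounds has dimension $4L$. If all $\cF_j$ vanish, then the top coefficients in \eqref{eq:cgln} show that the multipoles with $\ell=L$ vanish, and by descending induction $M=0$. Thus \eqref{eq:cgln} is an isomorphism onto that space. Put
\[
\begin{aligned}
a&=-i\cF_4, & c&=2i(\cF_1-x\cF_2)+iw\cF_4,\\
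b&=\cF_3+x\cF_4,\qquad & d&=-2\cF_2-\cF_3-x\cF_4 .
\end{aligned}
\]
This substitution is triangular. Hence $M\mapsto\psi=(a,b,c,d)$ is a linear isomorphism of $\C^{4L}$ onto
\[
\cE_L=\{\deg a\le L-2,\ \deg b\le L-1,\ \deg c\le L,\ \deg d\le L-1\}.
\]
We introduce five bilinear forms in $\psi$ and $\psi'=(a',b',c',d')$, where $\kappa=\pm1$:
\begin{equation}\label{eq:forms}
\begin{aligned}
S&=w^2aa'+wbb'+cc'+wdd', &\qquad \deg S&\le2L,\\
R_\kappa&=cd'+dc'+\kappa w(ab'+ba'), & \deg R_\kappa&\le2L-1,\\
X&=ac'+ca'+bd'+db', & \deg X&\le2L-2,\\
Y&=wad'+bc', & \deg Y&\le2L-1,\\
\tY&=wda'+cb', & \deg\tY&\le2L-1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:obs}
At $\psi'=\bar\psi$ we have $\tY=\overline Y$ and
\begin{align*}
4\sigma_0&=S, & 4P&=sR_1, & 4\Sigma&=wX, & 2T&=s\Re Y,\\
4E&=S-2w(w|a|^2+|b|^2), & 4H&=-sR_{-1}, & 2G&=-w\Im(a\bar c+b\bar d), & 2F&=-s\Im Y .
\end{align*}
\end{lemma}

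\begin{proof}
Let $U=wa+sb$ and $V=c+sd$. Then
\[
\tau_4=\frac{e^{i\theta/2}}{2\sqrt2}(U+V),\qquad \tau_2=\frac{e^{i\theta/2}}{2\sqrt2}(U-V).
\]
It follows that $(\sigma_0,P)$, $(-E,H)$, $(\Sigma,T)$ and $(-G,-F)$ are the pairs of even and odd parts, with respect to $\theta$, of
\[
\tfrac14(|U|^2+|V|^2),\qquad\tfrac14(|U|^2-|V|^2),\qquad\tfrac12\Re U\overline V,\qquad\tfrac12\Im U\overline V,
\]
respectively. Expanding these expressions with $s^2=w$ gives the claim.
\end{proof}

\subsection{A criterion for uniqueness}
The next statement is Connelly's argument \cite{Co}, adapted to bilinear maps.

\begin{proposition}\label{prop:stress}
Suppose that a polynomial scheme has a certificate of order $L$. Then every $\psi$ outside a proper real algebraic subset of $\cE_L$ has the following properties.
\begin{enumerate}
\item[(i)] If $\varphi\in\cE_L$ and $\Gamma(\varphi,\bar\varphi)=\Gamma(\psi,\bar\psi)$, then $\varphi\sim\psi$.
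\item[(ii)] The real differential of $\varphi\mapsto\Gamma(\varphi,\bar\varphi)$ at $\psi$ has kernel $i\R\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (C1) holds on a nonempty Zariski open subset of $\cE_L\times\cE_L$. The Zariski closure $\mathcal V$ of the image of $\Gamma$ is therefore irreducible of dimension $2n-1$. Over this open set the stresses form an algebraic vector bundle. In its total space, (C2) defines a nonempty Zariski open subset, and the bundle projection is open. Consequently there is a nonempty Zariski open set $\Omega\subseteq\cE_L\times\cE_L$ such that every $(\psi,\psi')\in\Omega$ is part of a certificate $(\psi,\psi',\lambda)$ and is mapped to a nonzero smooth point $f$ of $\mathcal V$.

Suppose that also $\Gamma(\varphi,\varphi')=f$. The image of $J_{\varphi,\varphi'}$ lies in the tangent space $T_f\mathcal V$. By comparing dimensions, this tangent space is the image of $J_{\psi,\psi'}$. Hence $\lambda(\Gamma(\varphi,\cdot))=0$, and (C2) gives $\varphi\in\C\psi$.

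A nonzero polynomial in $(\psi,\psi')$ cannot vanish identically on $\{\psi'=\bar\psi\}$. Thus $(\psi,\bar\psi)\in\Omega$ for all $\psi$ outside a proper real algebraic subset. For such $\psi$ and for $\varphi$ as in (i) we get $\varphi=t\psi$, and $f\ne0$ forces $|t|=1$. Finally, if $J_{\psi,\bar\psi}(\eta,\bar\eta)=0$, then $(\eta,\bar\eta)=t(\psi,-\bar\psi)$ by (C1). So $t$ is imaginary, which proves (ii).
\end{proof}

\subsection{A criterion for non-uniqueness}
We need a standard degree argument. Similar arguments appear in rigidity theory \cite{GHT}; see also \cite{Xu} for the minimal number of measurements in almost everywhere phase retrieval.

\begin{lemma}\label{lem:parity}
Let $n\ge2$, and let $\mathcal Q$ be a real vector space of Hermitian forms on $\C^n$ that contains a positive definite form. If $\dim\mathcal Q\le2n-1$, then for almost every $\psi\in\C^n$ there is $\varphi\not\sim\psi$ with $Q(\varphi)=Q(\psi)$ for all $Q\in\mathcal Q$.
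\end{lemma}

\begin{proof}
Let $Q_0,\dots,Q_{2n-2}$ span $\mathcal Q$, with $Q_0$ positive definite. The quotients $Q_j/Q_0$, $j\ge1$, define a real analytic map $f:\C\mathbb P^{n-1}\to\R^{2n-2}$ between manifolds of equal dimension. It suffices to show that almost every point shares its fibre with another point.

Suppose first that the Jacobian determinant of $f$ vanishes identically. The rank of $f$ takes its maximal value on an open set of full measure. By the constant rank theorem, the fibres through points of this set have positive dimension.

Otherwise the critical points form a null set. By Sard's theorem, and since $f$ is a local diffeomorphism at all other points, almost every point is mapped to a regular value. The image of $f$ is compact, so $f$ is not onto and its degree modulo two is zero. Every regular value therefore has an even number of preimages.
\end{proof}

\section{Raising the truncation order}\label{sec:prop}

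\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Let $L=L_0+m$ with $m\ge1$. Put $n_0=\dim\cE_{L_0}$ and $n=\dim\cE_L=n_0+Nm$.

\smallskip
\emph{Step 1: the perturbed point.}
Condition (P1) persists when $\xi$ is moved slightly. It says that (P2), viewed as a linear system for $(\nu,\mu)$, has a surjective coefficient matrix. The system depends continuously on $\xi$. For all nearby $\xi$ it therefore has a solution close to the given one, and this solution satisfies (P3). We can thus choose distinct points $x_1,\dots,x_m$ and vectors $\nu_j,\mu_j\in\C^K$ such that (P1)--(P3) hold for each $(x_j,\nu_j,\mu_j)$.

Set
\[
g=\prod_{j=1}^m(x-x_j),\qquad g_j=\prod_{i\ne j}(x_j-x_i).
\]
Let $\cN$ be the space of vectors in $\C[x]^N$ of degree less than $m$. Division with remainder gives
\begin{equation}\label{eq:split}
\cE_L=g\,\cE_{L_0}\oplus\cN .
\end{equation}
Evaluation at $x_1,\dots,x_m$ identifies $\cN$ with $(\C^N)^m$. Choose $\rho,\rho'\in\cN$ with $\rho(x_j)=g_j\zeta$ and $\rho'(x_j)=g_j\zeta'$. For small $\varepsilon>0$ define
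\[
\psi_\varepsilon=g\psi+\varepsilon\rho,\qquad\psi'_\varepsilon=g\psi'+\varepsilon\rho',\qquad
J_\varepsilon=J_{\psi_\varepsilon,\psi'_\varepsilon}=gJ+\varepsilon J_{\rho,\rho'} .
\]

\smallskip
\emph{Step 2: condition {\rm(C1)}.}
For $f\in\cD_L$ let $qf\in\cD_{L_0}$ be the quotient in the division of $f$ by $g^2$. By Hermite interpolation,
\[
I_\varepsilon f=\Big(qf,\ \big(\partial_xf(x_j)\big)_j,\ \big(\varepsilon^{-1}f(x_j)\big)_j\Big)
\]
is an isomorphism of $\cD_L$ onto $\cD_{L_0}\times(\C^K)^m\times(\C^K)^m$. For $u\in\cE_L\times\cE_L$ we have $(J_\varepsilon u)(x_j)=\varepsilon g_j(Zu)(x_j)$. Hence $A_\varepsilon=I_\varepsilon J_\varepsilon$ is polynomial in $\varepsilon$, and its value at $\varepsilon=0$ is
\[
A_0u=\Big(q(gJu),\ \big(g_j(Ju)(x_j)\big)_j,\ \big(g_j(Zu)(x_j)\big)_j\Big).
\]
Suppose that $A_0u=0$. The values $(Ju)(x_j)$ and $(Zu)(x_j)$ depend only on $u(x_j)$, so (P1) gives $u(x_j)=0$ for all $j$. Thus $u=gu_0$ with $u_0\in\cE_{L_0}\times\cE_{L_0}$, and the first component of $A_0u$ is $Ju_0$. By (C1) at order $L_0$, the kernel of $A_0$ is one-dimensional.

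It follows that $A_\varepsilon$ has rank at least $2n-1$ for small $\varepsilon$. The rank of $J_\varepsilon$ never exceeds $2n-1$. So $A_\varepsilon$ has constant rank $2n-1$ for small $\varepsilon\ge0$, and (C1) holds at $(\psi_\varepsilon,\psi'_\varepsilon)$ for small $\varepsilon>0$.

\smallskip
\emph{Step 3: a stress.}
On the target space of $A_0$ define the functional
\[
\omega_0\big(h,(r_j)_j,(t_j)_j\big)=\lambda(h)+\sum_{j=1}^m g_j^{-2}\,(\nu_j\cdot r_j+\mu_j\cdot t_j).
\]
We claim that $\omega_0A_0=0$. If $u=gu_0$, then $\omega_0A_0u=\lambda(Ju_0)=0$. If $u=v\,g/(x-x_j)$ with $v\in\C^{2N}$, then $q(gJu)=\dd_{x_j}Jv$. Moreover $u(x_j)=g_jv$, and $u$ vanishes at the other roots. Therefore
\[
\omega_0A_0u=\lambda(\dd_{x_j}Jv)+\nu_j\cdot(Jv)(x_j)+\mu_j\cdot(Zv)(x_j)=0
\]
by (P2). These two kinds of vectors span $\cE_L\times\cE_L$, which proves the claim.

Since $A_\varepsilon$ has constant rank, the annihilator of its image varies continuously. There are thus functionals $\omega_\varepsilon\to\omega_0$ with $\omega_\varepsilon A_\varepsilon=0$. Then $\lambda_\varepsilon=\omega_\varepsilon I_\varepsilon$ is a stress at $(\psi_\varepsilon,\psi'_\varepsilon)$.

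\smallskip
\emph{Step 4: condition {\rm(C2)}.}
Let $\eta,\eta'\in\cE_{L_0}$ and $\chi,\chi'\in\cN$, and consider
\[
\Gamma(g\eta+\sqrt\varepsilon\chi,\ g\eta'+\sqrt\varepsilon\chi')
=g^2\Gamma(\eta,\eta')+\sqrt\varepsilon\,g\big(\Gamma(\eta,\chi')+\Gamma(\chi,\eta')\big)+\varepsilon\Gamma(\chi,\chi').
\]
The first two terms on the right vanish at all $x_j$, and so does the derivative of the first. Applying $\lambda_\varepsilon$ and letting $\varepsilon\to0$, we obtain the limit
\[
\lambda(\Gamma(\eta,\eta'))+\sum_{j=1}^m g_j^{-2}\,\mu_j\cdot\Gamma(\chi,\chi')(x_j).
\]
By (C2) at order $L_0$ and by (P3), this bilinear form has rank $(n_0-1)+Nm=n-1$. Rescaling the second summand of \eqref{eq:split} does not change ranks. Hence $\lambda_\varepsilon\circ\Gamma$ has rank at least $n-1$, and so exactly $n-1$, for small $\varepsilon>0$. Thus $(\psi_\varepsilon,\psi'_\varepsilon,\lambda_\varepsilon)$ is a certificate of order $L$.
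\end{proof}

\section{Certificates at low order}\label{sec:base}

With the forms and degree bounds of \eqref{eq:forms}, consider the polynomial schemes
\[
\mathrm I_\kappa=(S,R_\kappa,X,Y-\tY),\qquad
\mathrm{II}_\kappa=(S,R_\kappa,Y,\tY),\qquad
\mathrm{III}=(S,X,Y,\tY).
\]

\begin{proposition}\label{prop:base}
For $\kappa=\pm1$, the schemes $\mathrm I_\kappa$ and $\mathrm{II}_\kappa$ have certificates of every order $L\ge1$. The scheme $\mathrm{III}$ has certificates of every order $L\ge2$.
\end{proposition}

The rest of this section proves the proposition by checking the hypotheses of Theorem~\ref{thm:prop}.

\subsection{Common conventions}
We describe a functional $\lambda$ by its values on the monomials $x^j$. In the components $S,R_\kappa,X,Y,\tY$ these values are called $l_j,p_j,k_j,y_j,\ty_j$, respectively. A component that is absent from the scheme has all values zero, and for $\mathrm I_\kappa$ we impose $\ty_j=-y_j$. We abbreviate
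\[
h_j=l_j-l_{j+2},
\]
which is the value of $\lambda$ on $wx^j$ in the component $S$. The same conventions apply to $\mu=(\mu_S,\mu_R,\mu_X,\mu_Y,\mu_{\tY})$ and to $\nu$.

In all cases we take $\xi=0$ and $\zeta=\zeta'=(0,0,1,0)$. We write constant vectors as $v=(\alpha,\beta,\gamma,\delta;\alpha',\beta',\gamma',\delta')$. In the order $S,R_\kappa,X,Y,\tY$ we then have
\begin{equation}\label{eq:Z}
(Zv)(0)=(\gamma+\gamma',\ \delta+\delta',\ \alpha+\alpha',\ \beta,\ \beta').
\end{equation}
To test (P3), put $U_\pm=a\pm b$ and $V_\pm=c\pm d$, and likewise for the primed variables. At $x=0$ the form $2\mu\cdot\Gamma$ is the sum over both signs of
\[
(\mu_S\pm\kappa\mu_R)U_\pm U'_\pm+(\mu_S\pm\mu_R)V_\pm V'_\pm
+(\mu_X\pm\mu_Y)U_\pm V'_\pm+(\mu_X\pm\mu_{\tY})V_\pm U'_\pm .
\]
So (P3) holds if and only if both numbers
\begin{equation}\label{eq:Delta}
\Delta_\pm=(\mu_S\pm\kappa\mu_R)(\mu_S\pm\mu_R)-(\mu_X\pm\mu_Y)(\mu_X\pm\mu_{\tY})
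\end{equation}
are nonzero.

\subsection{The schemes $\mathrm I_\kappa$ and $\mathrm{II}_\kappa$}
Let $L_0=1$, so that $n=4$, and take
\[
\psi=(0,1,x,0),\qquad\psi'=(0,1,1-x,1).
\]
Write the elements of $\cE_1$ as $(0,b,c_0+c_1x,d)$. In the coordinates $(b,c_0,c_1,d)$, with rows indexed by the second argument, $\lambda\circ\Gamma$ has the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
h_0&\ty_0&\ty_1&k_0\\
y_0&l_0&l_1&p_0\\
y_1&l_1&l_2&p_1\\
k_0&p_0&p_1&h_0
\end{pmatrix}.
\end{equation}
The functional $\lambda$ is a stress if and only if $(1,0,1,0)^T$ is a right null vector and $(1,1,-1,1)$ is a left null vector. These equations are equivalent to
\begin{gather*}
k_0=l_1-l_0,\qquad p_0=-2k_0-h_0,\qquad p_1=-k_0,\\
y_0=-l_1,\qquad y_1=-l_2,\qquad\ty_0=3k_0+h_0,\qquad\ty_1=-h_0 .
\end{gather*}
For $\mathrm I_\kappa$ the condition $\ty_j=-y_j$ amounts to $l_0=0$ and $l_2=2l_1$. So the stresses form a line, while $\dim\cD_1=8$. For $\mathrm{II}_\kappa$ the condition $k_0=0$ leaves a plane, while $\dim\cD_1=9$. In both cases $J$ has rank $7$, which is (C1). We select the following stresses:
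\[
\begin{array}{c|c|c|c|c|c}
 &(l_0,l_1,l_2)&(p_0,p_1)&k_0&(y_0,y_1)&(\ty_0,\ty_1)\\ \hline
\mathrm I_\kappa&(0,-1,-2)&(0,1)&-1&(1,2)&(-1,-2)\\
\mathrm{II}_\kappa&(1,1,0)&(-1,0)&0&(-1,0)&(1,-1)
\end{array}
\]
The lower right $3\times3$ minor of \eqref{eq:matrix} equals $-2$ in the first case and $-1$ in the second. This proves (C2).

The components of $Jv$ and their values at $0$ are
\[
\begin{array}{c|l|l}
 &Jv&(Jv)(0)\\ \hline
S&w(\beta+\delta+\beta')+(1-x)\gamma+x\gamma'&\beta+\gamma+\delta+\beta'\\
R_\kappa&\kappa w(\alpha+\alpha')+\gamma+(1-x)\delta+x\delta'&\kappa(\alpha+\alpha')+\gamma+\delta\\
X&(1-x)\alpha+x\alpha'+\beta+\delta+\delta'&\alpha+\beta+\delta+\delta'\\
Y&w\alpha+(1-x)\beta+\gamma'&\alpha+\beta+\gamma'\\
\tY&\gamma+x\beta'&\gamma
\end{array}
\]

\emph{Scheme $\mathrm I_\kappa$.}
By \eqref{eq:Z}, the equation $(Zv)(0)=0$ means $\gamma'=-\gamma$, $\delta'=-\delta$, $\alpha'=-\alpha$ and $\beta'=\beta$. The equation $(Jv)(0)=0$ then reads
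\[
2\beta+\gamma+\delta=\gamma+\delta=\alpha+\beta=\alpha+\beta-2\gamma=0 .
\]
Hence $v=0$, which is (P1). From the two tables,
\[
\lambda(\dd_0Jv)=\delta-(1+\kappa)(\alpha+\alpha').
\]
Therefore (P2) holds with
\[
\nu=\big(0,-1,\tfrac12,-\tfrac12,\tfrac12\big),\qquad\mu=\big(\tfrac12,-\tfrac12,1+2\kappa,0,0\big).
\]
By \eqref{eq:Delta}, $(\Delta_+,\Delta_-)$ equals $(-9,-8)$ for $\kappa=1$ and $(-1,-1)$ for $\kappa=-1$. This is (P3).

\smallskip
\emph{Scheme $\mathrm{II}_\kappa$.}
Now $(Zv)(0)=0$ means $\gamma'=-\gamma$, $\delta'=-\delta$ and $\beta=\beta'=0$. If also $(Jv)(0)=0$, then the components $\tY,S,Y,R_\kappa$ give in turn $\gamma=0$, $\delta=0$, $\alpha=0$ and $\alpha'=0$. This is (P1). From the two tables,
\[
\lambda(\dd_0Jv)=\gamma'-\gamma-\delta' .
\]
Therefore (P2) holds with
\[
\nu=(-1,0,0,0,3),\qquad\mu=(-1,1,0,1,1).
\]
Here $(\Delta_+,\Delta_-)$ equals $(-1,3)$ for $\kappa=1$ and $(-1,-1)$ for $\kappa=-1$. This is (P3).

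\subsection{The scheme $\mathrm{III}$}
Let $L_0=2$, so that $n=8$ and $\dim\cD_2=16$. Take
\[
\psi=(0,1,x^2,1),\qquad\psi'=(0,\,x,\,2x^2-3x,\,1+x).
\]
Testing $\lambda(\Gamma(\psi,\cdot))=0$ on monomials gives
\begin{gather*}
k_2+\ty_0-\ty_2=0,\qquad l_{j+2}+y_j=0\quad(j=0,1,2),\\
h_j+k_j+\ty_{j+2}=0,\qquad h_j+k_j=0\quad(j=0,1).
\end{gather*}
Thus $\ty_2=\ty_3=0$, $(k_0,k_1,k_2)=-(h_0,h_1,\ty_0)$ and $(y_0,y_1,y_2)=-(l_2,l_3,l_4)$. After this substitution, the equations $\lambda(\Gamma(\cdot,\psi'))=0$ coming from the components $a,b,c,d$ are
\begin{align*}
a:&\quad 3h_1-2\ty_0-l_2-l_3+l_4-y_3=0,\\
b:&\quad -h_0+3l_3-2l_4=0,\qquad h_2-h_1-\ty_0+3l_4+2y_3=0,\\
c:&\quad 2l_2-3l_1+\ty_1=0,\qquad 2l_3=3l_2,\qquad 2l_4=3l_3,\\
d:&\quad h_0=0,\qquad h_1+h_2=\ty_0 .
\end{align*}
Write $l_2=4t$. The last two lines give $l_0=4t$, $l_3=6t$, $l_4=9t$ and $\ty_0=l_1-11t$. The second line gives $2y_3=2l_1-39t$, and the first then gives $45t=0$. So the stresses form a line, which is (C1). The line is spanned by
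\[
l=(0,1,0,0,0),\quad k=(0,-1,-1),\quad y=(0,0,0,1),\quad\ty=(1,3,0,0).
\]

For this stress and $\varphi=(a,\,b_0+b_1x,\,c_0+c_1x+c_2x^2,\,d_0+d_1x)$, the condition $\lambda(\Gamma(\varphi,\cdot))=0$ consists of the equations
\begin{align*}
a':&\quad -c_1-c_2+d_0+3d_1=0,\\
b':&\quad b_1+c_0+3c_1-d_1=0,\qquad b_0+3c_0-d_0-d_1=0,\\
c':&\quad c_1=0,\qquad c_0=a,\qquad b_1=a,\\
d':&\quad d_1=b_1,\qquad d_0=a+b_0+b_1 .
\end{align*}
They force $a=b_1=c_0=c_1=d_1=0$ and $b_0=c_2=d_0$. Hence $\varphi\in\C\psi$, which is (C2).

The components of $Jv$ are
\[
\begin{array}{c|l|l}
 &Jv&(Jv)(0)\\ \hline
S&w\big(x\beta+(1+x)\delta+\beta'+\delta'\big)+(2x^2-3x)\gamma+x^2\gamma'&\delta+\beta'+\delta'\\
X&(2x^2-3x)\alpha+(1+x)\beta+x\delta+x^2\alpha'+\beta'+\delta'&\beta+\beta'+\delta'\\
Y&w(1+x)\alpha+(2x^2-3x)\beta+\gamma'&\alpha+\gamma'\\
\tY&x\gamma+w\alpha'+x^2\beta'&\alpha'
\end{array}
\]
The equation $(Zv)(0)=0$ means $\gamma'=-\gamma$, $\alpha'=-\alpha$ and $\beta=\beta'=0$. If also $(Jv)(0)=0$, then the components $\tY,Y,X,S$ give in turn $\alpha'=0$, $\gamma'=0$, $\delta'=0$ and $\delta=0$. This is (P1). Further,
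\[
\lambda(\dd_0Jv)=-2\alpha+3\gamma-\delta-4\alpha'+2\beta'+\gamma'-\delta' .
\]
Therefore (P2) holds with
\[
\nu=(1,0,0,2,4),\qquad\mu=(-3,0,0,0,-3).
\]
Finally $\Delta_+=\Delta_-=9$, which is (P3). Theorem~\ref{thm:prop} now yields Proposition~\ref{prop:base}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We identify $M$ with $\psi\in\cE_L$. By Lemma~\ref{lem:obs}, the linear automorphism
\begin{equation}\label{eq:swap}
(a,b,c,d)\mapsto(a,b,ic,id)
\end{equation}
preserves $\sigma_0,P,E,H$. Up to sign, it interchanges $\Sigma$ with $G$ and $T$ with $F$. Two sets related by this interchange therefore behave in the same way.

\begin{proof}[Proof of {\rm(a)}]
By Lemma~\ref{lem:obs}, knowing $\sigma_0$ and the observables in $\cO$ is equivalent to knowing $\Gamma(\psi,\bar\psi)$ for the following schemes:
\[
\begin{array}{c|c|c|c|c}
\{\Sigma,F,P\}&\{\Sigma,F,H\}&\{T,F,P\}&\{T,F,H\}&\{\Sigma,T,F\}\\ \hline
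\mathrm I_1&\mathrm I_{-1}&\mathrm{II}_1&\mathrm{II}_{-1}&\mathrm{III}
\end{array}
\]
The other three sets in \eqref{eq:six} and \eqref{eq:two} arise from these through \eqref{eq:swap}. By Proposition~\ref{prop:base}, every $\psi$ outside a proper real algebraic subset has properties (i) and (ii) of Proposition~\ref{prop:stress}. In particular $\cO$ is complete.

Fix such a $\psi$. The components of $\Gamma$ have degree at most $2L$, and $s,w$ do not vanish on $(0,\pi)$. Hence the maximum in \eqref{eq:stab} is comparable to the norm of $\Gamma(\varphi,\bar\varphi)-\Gamma(\psi,\bar\psi)$, where $\varphi$ corresponds to $M'$. Fix a Hermitian norm on $\cE_L$, and change the phase of $\varphi$ so that $|\varphi-\psi|$ is minimal. Then $\varphi-\psi$ is orthogonal to $i\psi$ in the real sense. For $\varphi$ near $\psi$, the estimate follows from (ii) and Taylor's formula. For large $\varphi$ it holds because $\int_{-1}^1S(\varphi,\bar\varphi)\,dx$ is a positive definite form. For the remaining $\varphi$ it follows from (i) by compactness.
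\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By Lemma~\ref{lem:obs}, $\sigma_0$ is described by $2L+1$ real coefficients, and each of $P,H,T,F$ by $2L$. Each of $\Sigma$, $G$ and $\sigma_0-E$ is $w$ times a polynomial with $2L-1$ coefficients. All these coefficients are Hermitian forms on $\cE_L\cong\C^{4L}$, and a linear combination of those of $\sigma_0$ is positive definite. We distinguish five cases.

\smallskip
1. \emph{$\cO$ has at most two elements.} There are at most $6L+1\le8L-1$ coefficients, and Lemma~\ref{lem:parity} applies.

2. \emph{$\cO$ is a triple containing at least two of $E,\Sigma,G$.} There are at most $8L-1$ coefficients, and Lemma~\ref{lem:parity} applies again.

3. \emph{$\cO$ is disjoint from $\{F,G\}$ or from $\{\Sigma,T\}$.} In the first case the data are invariant under $\psi\mapsto\bar\psi$. In the second they are invariant under $\psi\mapsto(\bar a,\bar b,-\bar c,-\bar d)$. For almost every $\psi$, neither image is a multiple of $\psi$.

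4. \emph{$\cO=\{E,T,F\}$.} The data are invariant under $\psi\mapsto(-a,b,c,-d)$. This vector is not a multiple of $\psi$ if $c\ne0$ and $d\ne0$.

5. \emph{$L=1$ and $\cO$ is in \eqref{eq:two}.} By \eqref{eq:swap} we may take $\cO=\{\Sigma,T,F\}$. Here $a=0$, and $b,d$ are constants. The data depend on $d$ only through $|d|$ and $\Re(b\bar d)$. If $\Im(b\bar d)\neq0$, then reflecting $d$ in the line $\R b$ gives an inequivalent vector with the same data.

\smallskip
It remains to check that these cases cover every set that is not listed. A set not covered by cases 1--3 is a triple that meets $\{F,G\}$, meets $\{\Sigma,T\}$, and contains at most one of $E,\Sigma,G$. If it contains $T$ and $F$, its third member is one of $P,H,\Sigma,G,E$. Otherwise it consists of $\{\Sigma,F\}$ or $\{T,G\}$ together with $P$ or $H$. These nine triples are $\{E,T,F\}$ and the eight sets in \eqref{eq:six} and \eqref{eq:two}.
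\end{proof}

\begin{remark}[Recoil observables]
Up to sign, the other eight observables of the reaction are the real and imaginary parts of $\tau_1\bar\tau_4\pm\tau_2\bar\tau_3$ and $\tau_1\bar\tau_2\pm\tau_3\bar\tau_4$. Each is an even or an odd trigonometric polynomial of degree at most $2L+1$, so it has at most $2L+2$ real coefficients. Hence $\sigma_0$ and any two of the fifteen polarization observables provide at most $6L+5$ coefficients. For $L\ge3$ this number is at most $8L-1$, and Lemma~\ref{lem:parity} applies. At these orders, four is therefore the exact minimum among all subsets of the sixteen observables that contain $\sigma_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDS} I.~S. Barker, A. Donnachie and J.~K. Storrow, \emph{Complete experiments in pseudoscalar photoproduction}, Nucl. Phys. B 95 (1975), 347--356.

\bibitem{CGLN} G.~F. Chew, M.~L. Goldberger, F.~E. Low and Y. Nambu, \emph{Relativistic dispersion relation approach to photomeson production}, Phys. Rev. 106 (1957), 1345--1355.

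\bibitem{CT} W.-T. Chiang and F. Tabakin, \emph{Completeness rules for spin observables in pseudoscalar meson photoproduction}, Phys. Rev. C 55 (1997), 2054--2066.

\bibitem{Co} R. Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{GHT} S.~J. Gortler, A.~D. Healy and D.~P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem{HRWX} M. Huang, Y. Rong, Y. Wang and Z. Xu, \emph{Almost everywhere generalized phase retrieval}, Appl. Comput. Harmon. Anal. 50 (2021), 16--33.

\bibitem{Om} A.~S. Omelaenko, \emph{Ambiguities of the multipole analysis of neutral-pion photoproduction from nucleons}, Sov. J. Nucl. Phys. 34 (1981), 406.

\bibitem{SC} A. Singer and M. Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM J. Matrix Anal. Appl. 31 (2010), 1621--1641.

\bibitem{WTWDH} R.~L. Workman, L. Tiator, Y. Wunderlich, M. D\"oring and H. Haberzettl, \emph{Amplitude reconstruction from complete photoproduction experiments and truncated partial-wave expansions}, Phys. Rev. C 95 (2017), 015206.

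\bibitem{Wu} Y. Wunderlich, \emph{The complete experiment problem of pseudoscalar meson photoproduction in a truncated partial wave analysis}, PhD thesis, Universit\"at Bonn, 2019.

\bibitem{WBT} Y. Wunderlich, R. Beck and L. Tiator, \emph{The complete-experiment problem of photoproduction of pseudoscalar mesons in a truncated partial-wave analysis}, Phys. Rev. C 89 (2014), 055203.

\bibitem{Xu} Z. Xu, \emph{The minimum number of measurements for almost-everywhere complex phase retrieval}, arXiv:2608.15003 (2026).

\end{thebibliography}

\end{document}
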